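\documentclass{amsart}

\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\length}{length}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Covers of curves by complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r \ge 2$, and let $X \subset \PP^{r+1}$ be a smooth complete
intersection of $r$ hypersurfaces of the same sufficiently large degree,
over any algebraically closed field.
We show that no smooth complete intersection curve in $\PP^r$ maps onto $X$.
Thus there is no projective space whose smooth complete intersection curves
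dominate all curves. Over $\C$ we obtain the same conclusion
with projective space replaced by any smooth projective variety.
\end{abstract}

\keywords{Complete intersections, covers of curves, extension of morphisms}
\subjclass[2020]{Primary 14M10, Secondary 14H30}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field. By a \textbf{curve} we mean a
smooth connected projective curve over $k$. A curve $C$ \textbf{dominates}
a curve $X$ if there is a non-constant morphism $C \rightarrow X$.
We call $C \subseteq \PP^r$ a \textbf{complete intersection of type
$(d_1,\dotsc,d_{r-1})$} if it is the scheme-theoretic intersection
of hypersurfaces of degrees $1 \le d_1 \le \cdots \le d_{r-1}$.
Its degree $D$ and genus $g(C)$ are then given by
\begin{equation}\label{eqn:genus}
	D=d_1 \cdots d_{r-1}, \qquad
	2g(C)-2=(d_1+\cdots+d_{r-1}-r-1) \cdot D.
\end{equation}

Although every curve embeds in $\PP^3$, very few are complete intersections.
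Many more are dominated by one. Over $\C$, for instance, the hyperelliptic
curve $y^2=F(u,v)$, with $F$ a squarefree form of degree $2g+2$, is dominated
by the smooth plane curve $w^{2g+2}=F(u,v)$. A curve of bidegree $(a,b)$ on
$\PP^1 \times \PP^1$, with $a$, $b \ge 1$, can be pulled back to a curve of
bidegree $(ab,ab)$, and this is a complete intersection in $\PP^3$.
The question we consider is whether there is an $r$ such that
every curve is dominated by a complete intersection curve in $\PP^r$.

The value $r=2$ can be excluded using known results. A theorem of Smith and
Vogt \cite{SV} implies that a morphism from a complex plane curve of degree $d$
onto an elliptic curve has degree at least $d^2/9$; see also
\cite[Lemma 20.3]{Max}. By Riemann--Hurwitz, no plane curve
dominates a bielliptic curve of genus $\ge 10$. This reasoning
breaks down in $\PP^3$, where a surface of degree $d$ cuts a cubic cone in a
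curve of genus about $3d^2/2$ having a map of degree only $d$ onto an elliptic
curve. We know of no earlier answer for any $r \ge 3$.
Our first theorem gives a negative answer for every $r$,
in every characteristic.

\begin{thm}\label{thm:main}
Let $r \ge 2$, and let $X \subset \PP^{r+1}$ be a complete intersection curve
of type $(m,\dotsc,m)$. Suppose that either
\begin{enumerate}[(i)]
\item $k$ has characteristic $0$ and $m \ge 2r^2+r$; or
\item $m \ge (2r^2)^r$.
\end{enumerate}
Then $X$ is not dominated by any complete intersection curve in $\PP^r$.
\end{thm}
\begin{proof}[Proof in the absence of base points]
The full proof is in Section~\ref{sec:proofmain}.
The mechanism is easiest to see for a separable morphism $f:C \rightarrow X$
given by forms $P_0,\dotsc,P_{r+1}$ of degree $s$ with no common zero on $C$,
and we sketch that case here. Let $C$ be defined by
$F_1,\dotsc,F_{r-1}$, and let $d=d_{r-1}$ be the largest of their degrees.
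Riemann--Hurwitz and \eqref{eqn:genus} yield
\[
	(rm-r-2) \cdot sD \; \le \; 2g(C)-2 \; < \; (r-1) \cdot dD,
\]
whence $ms<d$. Let $G$ be one of the equations of $X$. The form
$G(P_0,\dotsc,P_{r+1})$ vanishes on $C$ and has degree less than $d$,
so it lies in the ideal $(F_1,\dotsc,F_{r-2})$. Hence the $P_i$ map the whole
surface $F_1=\cdots=F_{r-2}=0$ to $X$. A general hyperplane section of this
surface is a complete intersection of smaller degree that again dominates $X$,
and this cannot go on forever.
\end{proof}

Since $X$ is itself a complete intersection in $\PP^{r+1}$, the class of curves
dominated by a complete intersection in $\PP^r$ grows strictly with $r$.

\begin{cor}\label{cor:genus}
Let $r \ge 2$ and suppose $k$ has characteristic $\ne 2$. For every
sufficiently large $g$ there is a curve of genus $g$ that is not dominated
by any complete intersection curve in $\PP^r$.
\end{cor}
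\begin{proof}
Let $X$ be as in Theorem~\ref{thm:main}. For each $b \ge 1$ it has a double
cover branched at $2b$ points, of genus $2g(X)-1+b$. A curve dominating this
cover also dominates $X$.
\end{proof}

\begin{example}
Let $X/\Q$ be given in $\PP^4$ by
\[
	x_2^{21}=x_0^{21}+x_1^{21}, \qquad
	x_3^{21}=x_0^{21}+2x_1^{21}, \qquad
	x_4^{21}=x_0^{21}+3x_1^{21}.
\]
This is the preimage, under $(x_i) \mapsto (x_i^{21})$, of a line that meets
the five coordinate hyperplanes at five distinct points. It is therefore smooth.
Theorem~\ref{thm:main} applies with $r=3$, and shows that $X$ is not the image
of any smooth complete intersection of two surfaces in $\PP^3_{\C}$.
\end{example}

Nothing is gained by replacing $\PP^r$ with another variety.
Let $V \subseteq \PP^M$ be a smooth projective variety of dimension $r \ge 2$.
A \textbf{complete intersection curve in $V$} is a curve that is the
scheme-theoretic intersection of $V$ with $r-1$ hypersurfaces;
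its type is defined as before.

\begin{thm}\label{thm:ambient}
Suppose $k$ has characteristic $0$. For every such $V$ there is a curve
that is not dominated by any complete intersection curve in $V$.
\end{thm}

\bigskip

In our last theorem the target may have any dimension, and its equations
may have unrelated degrees. In exchange we take these equations to be
\textbf{very general}, that is, outside a countable union of proper closed
subsets of the parameter space.

\begin{thm}\label{thm:general}
Let $1 \le c \le N-1$, and let $X \subset \PP^N_{\C}$ be the intersection of $c$
very general hypersurfaces, each of degree at least $16N^4$. Then every
morphism to $X$ from a complete intersection curve in $\PP^c$ is constant.
\end{thm}

\noindent \textbf{Remark.}
One cannot replace $\PP^c$ by $\PP^{c+1}$, as is shown by the linear sections
of $X$. We stress that in all three theorems the target depends on the ambient
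space. We do not decide whether there is a single curve that is dominated by
no complete intersection in any projective space.

\bigskip

In general a morphism $C \rightarrow X$ is given by forms with many base points
on $C$, and the main task is to extend it to the surface in spite of them.
The extension of pencils of small degree from a curve to a surface was studied
by Serrano \cite{Serrano} and, by means of Bogomolov's instability theorem,
by Reider \cite{Reider} and Paoletti \cite{Paoletti}. Lazarsfeld
\cite{Lazarsfeld} used the same technique to bound the gonality of complete
intersections. Lemma~\ref{lem:pencil} below is their argument. Its substitute in
positive characteristic, Lemma~\ref{lem:count}, is a dimension count whose
analogue for plane curves is \cite[Lemma 20.2]{Max}.

Section~\ref{sec:extend} shows that a morphism of small degree extends from
a curve to a surface, and that the extension still satisfies the equations of
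the target. Section~\ref{sec:lower} applies this to complete intersections.
Theorems~\ref{thm:main} and~\ref{thm:ambient} are proved in
Section~\ref{sec:proofmain}, and Theorem~\ref{thm:general} in
Section~\ref{sec:proofgeneral}.

\section{Extending morphisms from curves to surfaces}\label{sec:extend}

Throughout this section $S$ is an integral projective surface, $C$ is a curve
contained in the smooth locus of $S$, and $f : C \rightarrow \PP^N$ is a
non-constant morphism, with $N \ge 2$. We put
\[
	\delta=\delta(f)=\deg f^*\OO(1).
\]
Let $L$ be a line bundle on $S$. We say that $P_0,\dotsc,P_N \in H^0(S,L)$
\textbf{induce $f$} if they do not all vanish identically on $C$, and
$(P_0:\cdots:P_N)$ agrees with $f$ on a dense open subset of $C$.
In that case $L|_C \cong f^*\OO(1) \otimes \OO_C(B)$, where $B$ is the divisor
of common zeros of the $P_i|_C$. Thus
\begin{equation}\label{eqn:base}
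	b \; := \; \deg B \; = \; L \cdot C-\delta.
\end{equation}

\begin{lem}\label{lem:equations}
Suppose $P_0,\dotsc,P_N \in H^0(S,L)$ induce $f$. Let $G$ be a form of degree
$e \ge 1$ vanishing on $f(C)$. If
\[
	C^2 \; > \; (e-1) \delta+L \cdot C,
\]
then $G(P_0,\dotsc,P_N)$ vanishes identically on $S$.
\end{lem}
\begin{proof}
By \eqref{eqn:base} the hypothesis reads $C^2>e\delta+b$. We use induction on $b$.

Suppose $b=0$. The section $G(P_0,\dotsc,P_N)$ of $L^{\otimes e}$ vanishes on $C$.
If it is non-zero, its divisor is $\mu C+R$, where $\mu \ge 1$ and $R$ is
effective and does not contain $C$. As $C^2>0$ we obtain
\[
	e \delta \; = \; e \, L \cdot C \; = \; \mu \, C^2+R \cdot C \; \ge \; C^2,
\]
contrary to the hypothesis.

Suppose $b>0$. Let $\pi : S^\prime \rightarrow S$ be the blow-up at a point in
the support of $B$, with exceptional curve $E$, and let $C^\prime \cong C$ be the
strict transform of $C$. Every $\pi^* P_i$ vanishes on $E$. Dividing by the
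equation of $E$ gives sections $P_i^\prime$ of $L^\prime=\pi^*L \otimes \OO(-E)$,
and these again induce $f$. We have
\[
	(C^\prime)^2=C^2-1, \qquad L^\prime \cdot C^\prime=L \cdot C-1.
\]
So the hypothesis is preserved and $b$ drops by $1$. By induction
$G(P_0^\prime,\dotsc,P_N^\prime)=0$, and therefore $G(P_0,\dotsc,P_N)=0$.
\end{proof}

To apply the lemma we need $L \cdot C$ to be small. In characteristic $0$ this
is achieved through the following theorem of Bogomolov \cite{Bogomolov};
see also \cite[Theorem 4.2]{Lazarsfeld}.

\begin{thm}[Bogomolov]\label{thm:Bogomolov}
Let $\cF$ be a vector bundle of rank $2$ on a smooth projective surface in
characteristic $0$, with $c_1(\cF)^2>4c_2(\cF)$. Then there is an exact sequence
\[
	0 \rightarrow \OO(A_1) \rightarrow \cF \rightarrow
	\cI_Z \otimes \OO(A_2) \rightarrow 0,
\]
where $Z$ is a finite subscheme and $(A_1-A_2) \cdot H>0$ for all ample $H$.
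\end{thm}

\begin{lem}\label{lem:pencil}
Suppose $k$ has characteristic $0$ and $S$ is smooth. Let $\phi$ be a rational
function on $C$ of degree $n$, where $C^2>4n$. Then there are a divisor $A$ on $S$
and sections $u$, $v$ of $\OO(A)$ such that
\[
	v|_C \ne 0, \qquad (u/v)|_C=\phi, \qquad A \cdot C \le 2n.
\]
\end{lem}
\begin{proof}
If $\phi$ is constant we take $A=0$. Otherwise write $\phi=s_1/s_0$, where
$s_0$, $s_1$ generate the line bundle $\phi^*\OO(1)$ on $C$. Let $\cF$ be the
kernel of the surjection $(s_0,s_1) : \OO_S^2 \rightarrow \phi^*\OO(1)$. It is
locally free of rank $2$, with $c_1(\cF)=-C$ and $c_2(\cF)=n$.
Apply Theorem~\ref{thm:Bogomolov} and put $A=-A_1$, so that $A_2=A-C$. Then
\begin{equation}\label{eqn:unstable}
	n=A \cdot (C-A)+\length(Z), \qquad
	(C-2A) \cdot H>0 \quad \text{for all ample $H$}.
\end{equation}
The inclusion $\OO(-A) \rightarrow \cF \rightarrow \OO_S^2$ is given by a non-zero
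pair $(u,-v)$ of sections of $\OO(A)$ satisfying $u s_0=v s_1$ on $C$.
In particular the class of $A$ is effective. If $v|_C=0$ then also $u|_C=0$, so the
class of $A-C$ is effective, which contradicts \eqref{eqn:unstable}.
Hence $v|_C \ne 0$ and $(u/v)|_C=\phi$.

As $C$ is irreducible and $C^2>0$, it is nef, and so is a limit of ample classes.
Thus \eqref{eqn:unstable} gives $0 \le A \cdot C \le C^2/2$.
By the Hodge index theorem,
\[
	A^2 \; \le \; \frac{(A \cdot C)^2}{C^2} \; \le \; \frac{A \cdot C}{2}.
\]
Therefore $n \ge A \cdot C-A^2 \ge (A \cdot C)/2$.
\end{proof}

\begin{prop}\label{prop:extend}
Suppose $k$ has characteristic $0$ and $S$ is smooth. Let $m \ge 1$ and suppose
$C^2 \ge (m+2N) \delta$. Then $f$ is induced by sections $P_0,\dotsc,P_N$ of a
line bundle $L$ on $S$ such that
\begin{enumerate}[(a)]
\item $G(P_0,\dotsc,P_N)=0$ for every form $G$ of degree $\le m$ vanishing on $f(C)$;
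\item $L \cdot C \le (1+4N^2/m) \cdot \delta$.
\end{enumerate}
\end{prop}
\begin{proof}
After permuting coordinates, $f=(1:\phi_1:\cdots:\phi_N)$, where each $\phi_i$ has
degree at most $\delta$. As $C^2 \ge 5\delta$, Lemma~\ref{lem:pencil} supplies
$A_i$, $u_i$, $v_i$ for each $\phi_i$. The sections
\[
	P_0=v_1 \cdots v_N, \qquad P_i=u_i \prod_{j \ne i} v_j \quad (1 \le i \le N)
\]
of $L=\OO(A_1+\cdots+A_N)$ induce $f$, and
\begin{equation}\label{eqn:crude}
	L \cdot C \le 2N \delta.
\end{equation}
We divide the $P_i$ by their common divisor and alter $L$ accordingly. That divisor
is effective and does not contain $C$, so \eqref{eqn:crude} remains true.
For $e \le m$ we have $(e-1)\delta+L \cdot C<(m+2N)\delta \le C^2$,
and (a) follows from Lemma~\ref{lem:equations}.

The $P_i$ now have only finitely many common zeros. Hence a general linear
combination $P$ of them vanishes on no component of the divisor of $P_0$.
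The scheme $P_0=P=0$ is finite of length $L^2$, and it contains $B$.
By \eqref{eqn:base}, the Hodge index theorem and \eqref{eqn:crude},
\[
	L \cdot C-\delta \; \le \; L^2 \; \le \; \frac{(L \cdot C)^2}{C^2}
	\; \le \; \frac{4N^2 \delta^2}{m \delta},
\]
which is (b).
\end{proof}

\section{Lowering the degree of a complete intersection}\label{sec:lower}

Let $V \subseteq \PP^M$ be a smooth projective variety of dimension $r \ge 2$.
Let $C$ be a complete intersection curve in $V$, defined by forms
$F_1,\dotsc,F_{r-1}$ of degrees $d_1 \le \cdots \le d_{r-1}$.
Write $d=d_{r-1}$ and $D=\deg C$, and let $S \subseteq V$ be the subscheme
\[
	S \; : \; F_1=\cdots=F_{r-2}=0.
\]
We continue to denote by $f : C \rightarrow \PP^N$ a non-constant morphism, and we set
\[
	\kappa(f)=\frac{\delta(f)}{\deg C}.
\]

\begin{lem}\label{lem:slice}
\begin{enumerate}[(a)]
\item $S$ is an integral surface with finitely many singular points,
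none of them on $C$. Moreover $C^2=dD$.
\item A general hyperplane section $C^\prime$ of $S$ is a complete intersection
curve in $V$ of type $(1,d_1,\dotsc,d_{r-2})$ and degree $D/d$.
\item A non-constant rational map $S \dashrightarrow \PP^N$ restricts to a
non-constant morphism on a general $C^\prime$.
\end{enumerate}
\end{lem}
\begin{proof}
Each irreducible component of $S$ has dimension $\ge 2$, and its intersection with
$F_{r-1}=0$ lies in the irreducible curve $C$. So each component has dimension
exactly $2$ and contains $C$. In particular $S$ is a local complete intersection,
hence Cohen--Macaulay. Since $C$ is smooth and is cut out on $S$ by one equation,
$S$ is smooth along $C$. It follows that $S$ is irreducible and generically reduced,
and therefore integral. The singular locus of $S$ is closed and misses the
hypersurface $F_{r-1}=0$, so it is finite. As $\OO_S(C)=\OO_S(d)$ we have $C^2=dD$.
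This proves (a), and (b) follows from Bertini's theorems.

For (c), choose a ratio $\psi$ of two coordinates of the map that is non-constant,
and a dense open $U \subseteq S$ on which $\psi$ is regular. Any two distinct
non-empty fibres of $\psi|_U$ are one-dimensional, and a general hyperplane meets
both. Thus $\psi$ is non-constant on $C^\prime$. Finally, a rational map from a
curve to $\PP^N$ extends to a morphism.
\end{proof}

\begin{lem}\label{lem:descent}
Suppose $k$ has characteristic $0$. Let $Y \subseteq \PP^N$ be the common zero set of
some forms of degree at most $m$, and suppose that $f(C) \subseteq Y$ and
\[
	d \; \ge \; (m+2N) \cdot \kappa(f).
\]
Then there are a complete intersection curve $C^\prime$ in $V$ of type
$(1,d_1,\dotsc,d_{r-2})$ and a non-constant morphism $f^\prime : C^\prime \rightarrow Y$
with
\[
	\kappa(f^\prime) \; \le \; (1+4N^2/m) \cdot \kappa(f).
\]
\end{lem}
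\begin{proof}
Let $\tilde{S} \rightarrow S$ be a resolution of singularities that is an isomorphism
over the smooth locus. We regard $C$, and a general hyperplane section $C^\prime$ of
$S$, as curves on $\tilde{S}$. There $C$ is linearly equivalent to $dC^\prime$, and
$C^2=dD \ge (m+2N)\delta(f)$. Let $L$ and $P_0,\dotsc,P_N$ be as in
Proposition~\ref{prop:extend}. The $P_i$ define a non-constant rational map
$\tilde{S} \dashrightarrow Y$, and by Lemma~\ref{lem:slice} its restriction
$f^\prime$ to $C^\prime$ is non-constant. We have
$\delta(f^\prime) \le L \cdot C^\prime=(L \cdot C)/d$ and $\deg C^\prime=D/d$.
Hence $\kappa(f^\prime) \le (L \cdot C)/D$, and the required bound is
Proposition~\ref{prop:extend}(b).
\end{proof}

Theorem~\ref{thm:Bogomolov} fails in positive characteristic. When $V=\PP^r$
we can do without it, at the cost of a worse constant.

\begin{lem}\label{lem:count}
Let $V=\PP^r$, and let $k$ have any characteristic. Suppose
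$\delta(f) \le dD/(2r^2)^r$. Then $f$ is induced by forms of some degree $s \le d/(2r)$.
\end{lem}
\begin{proof}
Put $t=\lfloor d/(2r^2) \rfloor$ and $s=rt$. Complete intersection curves are
projectively normal, so every section of $\OO_C(s)$ is the restriction of a form, and
$h^0(\OO_C(s))$ is the coefficient of $z^s$ in
$(1-z)^{-r-1} \prod_{i=1}^{r-1} (1-z^{d_i})$. As $s<d$, this is also the
coefficient of $z^s$ in
\[
	\frac{1}{(1-z)^3} \prod_{i=1}^{r-2} (1+z+\cdots+z^{d_i-1}).
\]
It counts the tuples $(n_1,\dotsc,n_r)$ of non-negative integers having sum at most $s$
and satisfying $n_i<d_i$ for $i \le r-2$. We keep only the tuples with all $n_i \le t$.
Since $t+1>d/(2r^2) \ge d_i/(2r^2)$, we find
\[
	h^0(\OO_C(s)) \; \ge \; (t+1)^2 \prod_{i=1}^{r-2} \min(d_i,t+1)
	\; > \; \frac{d^2 \, d_1 \cdots d_{r-2}}{(2r^2)^r}
	\; = \; \frac{dD}{(2r^2)^r} \; \ge \; \delta(f).
\]
Let $\sigma_0,\dotsc,\sigma_N$ be the sections of $f^*\OO(1)$ that define $f$; we may
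suppose $\sigma_0 \ne 0$. The divisor of $\sigma_0$ has degree $\delta(f)$, so some
non-zero section $P$ of $\OO_C(s)$ vanishes on it. Then each $P\sigma_i/\sigma_0$ is a
regular section of $\OO_C(s)$. Forms that restrict to these sections induce $f$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:ambient}}\label{sec:proofmain}

Let $X \subset \PP^{c+1}$ be a complete intersection curve of type $(m,\dotsc,m)$.
Its canonical bundle is $\OO_X(cm-c-2)$. If $f : C \rightarrow X$ is non-constant and
separable, then Riemann--Hurwitz gives
\begin{equation}\label{eqn:RH}
	(cm-c-2) \cdot \delta(f) \; \le \; 2g(C)-2.
\end{equation}

\subsection*{Proof of Theorem~\ref{thm:ambient}}
Let $H$ be the hyperplane class of $V$. Choose an integer $a \ge 0$ such that $aH-K_V$
is nef, and put $c=r+a$ and $N=c+1$. Take $X \subset \PP^N$ as above, with $m$ so large
that
\begin{equation}\label{eqn:choice}
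	m \ge 2c^2+c, \qquad 2g(X)-2>(c-1) \deg V.
\end{equation}
Suppose some complete intersection curve $C$ in $V$ admits a non-constant morphism
$f : C \rightarrow X$, and choose $C$ so that its degree $D$ is least.
In the notation of Section~\ref{sec:lower}, adjunction gives
\begin{equation}\label{eqn:adjunction}
	2g(C)-2 \; \le \; ((r-1)d+a) \cdot D \; \le \; (c-1) \cdot dD.
\end{equation}
If $d=1$ then $D=\deg V$, and so $g(C)<g(X)$ by \eqref{eqn:choice}, which is
impossible. Thus $d \ge 2$. The first inequality in \eqref{eqn:choice} is equivalent to
\[
	cm-c-2 \; \ge \; (c-1)(m+2N).
\]
Together with \eqref{eqn:RH} and \eqref{eqn:adjunction}, this shows that
$d \ge (m+2N) \kappa(f)$. By Lemma~\ref{lem:descent}, $X$ is dominated by a complete
intersection curve in $V$ of degree $D/d<D$. This contradicts the choice of $C$. \qed

\subsection*{Proof of Theorem~\ref{thm:main}}
In case (i) we apply the preceding proof with $V=\PP^r$, $a=0$ and $c=r$.
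Both conditions in \eqref{eqn:choice} hold, as $2g(X)-2=(rm-r-2)m^r$.

We turn to case (ii). Suppose $f : C \rightarrow X$ is non-constant, where $C$ is a
complete intersection curve in $\PP^r$ of least possible degree $D$. In positive
characteristic, $f$ is the composite of a Frobenius morphism $C \rightarrow C^{(q)}$
and a separable morphism $C^{(q)} \rightarrow X$. The curve $C^{(q)}$ is a complete
intersection of the same type as $C$, so we may assume that $f$ is separable.
As $X$ has positive genus, $C$ is not a line, and $d \ge 2$.

From \eqref{eqn:genus} and \eqref{eqn:RH} we have $(rm-r-2)\delta(f)<(r-1)dD$.
Since $m \ge (2r^2)^r \ge 2r+3$, we also have $rm \ge (2r-1)(r+2)$. Hence
\begin{equation}\label{eqn:slack}
	m \, \delta(f) \; < \; \frac{(r-1)m}{rm-r-2} \cdot dD
	\; \le \; \left(1-\frac{1}{2r}\right) dD.
\end{equation}
In particular $\delta(f)<dD/(2r^2)^r$. By Lemma~\ref{lem:count}, $f$ is induced by
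sections $P_0,\dotsc,P_{r+1}$ of $L=\OO_S(s)$, where $L \cdot C=sD \le dD/(2r)$.
Now \eqref{eqn:slack} gives
\[
	(m-1)\delta(f)+L \cdot C \; < \; dD \; = \; C^2.
\]
By Lemma~\ref{lem:equations} the $P_i$ satisfy the equations of $X$, so they define a
non-constant rational map $S \dashrightarrow X$. By Lemma~\ref{lem:slice}, $X$ is
dominated by a complete intersection curve in $\PP^r$ of degree $D/d<D$,
a contradiction. \qed

\section{Proof of Theorem~\ref{thm:general}}\label{sec:proofgeneral}

We work over $\C$. The role of \eqref{eqn:RH} is now played by the following
consequence of the work of Ein \cite{Ein1}, \cite{Ein2}, which for hypersurfaces goes
back to Clemens \cite{Clemens}.

\begin{thm}[Ein]\label{thm:Ein}
Let $Y \subset \PP^N$ be the intersection of very general hypersurfaces of degrees
$e_1,\dotsc,e_j$, where $1 \le j \le N-1$. Then every non-constant morphism
$f : C \rightarrow Y$ from a curve satisfies
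\[
	(e_1+\cdots+e_j-2N) \cdot \delta(f) \; \le \; 2g(C)-2.
\]
\end{thm}
The theorem is usually stated, with a slightly better constant, for $f$ birational onto
its image. The version above follows by Riemann--Hurwitz.

Let $X$ be defined by very general forms $G_1,\dotsc,G_c$ of degrees
\[
	16N^4 \le e_1 \le \cdots \le e_c,
\]
and let $Y_n$ be given by $G_1=\cdots=G_n=0$. Theorem~\ref{thm:Ein} applies to each
$Y_n$. We prove, by induction on $n \le c$, that every morphism to $Y_n$ from a complete
intersection curve in $\PP^n$ is constant. The case $n=c$ is Theorem~\ref{thm:general}.
For $n=1$ the curve is $\PP^1$, and the claim is immediate from Theorem~\ref{thm:Ein}.

Let $n \ge 2$, and suppose $f : C \rightarrow Y_n$ is non-constant, where
$C \subset \PP^n$ has type $(d_1,\dotsc,d_{n-1})$. Write $\kappa=\kappa(f)$.
By Theorem~\ref{thm:Ein} and \eqref{eqn:genus},
\[
	(e_1+\cdots+e_n-2N) \cdot \kappa \; < \; d_1+\cdots+d_{n-1}.
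\]
Moreover $e_n-2N \ge e_n/2 \ge (e_1+\cdots+e_{n-1})/(2N)$. Therefore
\[
	\left(1+\frac{1}{2N}\right) (e_1+\cdots+e_{n-1}) \cdot \kappa
	\; < \; d_1+\cdots+d_{n-1},
\]
and so there is an index $j \le n-1$ for which
\begin{equation}\label{eqn:gap}
	\left(1+\frac{1}{2N}\right) e_j \, \kappa \; < \; d_j.
\end{equation}
We shall remove the equations of degrees $d_{n-1},\dotsc,d_j$ one at a time, keeping the
image inside $Y_j$. Put $\theta=1+4N^2/e_j$. As $e_j \ge 16N^4$,
\begin{equation}\label{eqn:theta}
	e_j+2N \le \theta e_j, \qquad
	\theta^N \le \exp\left(\frac{1}{4N}\right) \le 1+\frac{1}{2N}.
\end{equation}

We claim that for $i=n,n-1,\dotsc,j$ there are a complete intersection curve
$C_i \subseteq \PP^i$ of type $(d_1,\dotsc,d_{i-1})$ and a non-constant morphism
$f_i : C_i \rightarrow Y_j$ with $\kappa(f_i) \le \theta^{n-i} \kappa$.
For $i=n$ we take $C$ and $f$, noting that $Y_n \subseteq Y_j$.
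Suppose $C_i$ and $f_i$ have been found, with $i>j$.
By \eqref{eqn:gap} and \eqref{eqn:theta},
\[
	(e_j+2N) \cdot \kappa(f_i) \; \le \; \theta^{n-i+1} e_j \, \kappa
	\; \le \; \theta^N e_j \, \kappa \; < \; d_j \; \le \; d_{i-1}.
\]
Thus Lemma~\ref{lem:descent} applies with $V=\PP^i$, $Y=Y_j$ and $m=e_j$.
The curve it produces has type $(1,d_1,\dotsc,d_{i-2})$, so it is a complete
intersection $C_{i-1}$ of type $(d_1,\dotsc,d_{i-2})$ in a hyperplane $\PP^{i-1}$.
The accompanying morphism $f_{i-1}$ satisfies
$\kappa(f_{i-1}) \le \theta \, \kappa(f_i)$. This establishes the claim.

Taking $i=j$, we obtain a non-constant morphism to $Y_j$ from a complete intersection
curve in $\PP^j$. As $j<n$, this contradicts the inductive hypothesis. \qed

\end{document}
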